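\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{VP}{Variational Principle}
\newtheorem*{EP}{Variational Principle for entropy pairs}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Asymptotic pairs from a telescoping sum of entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Blanchard, Host and Ruette on
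asymptotic pairs. For an ergodic measure of positive entropy, almost every
point is asymptotic to some other point. In the invertible case it is
asymptotic to uncountably many points with which it forms a Li-Yorke pair
for the inverse map, and every entropy pair is a limit of asymptotic pairs.
The inductive construction of an excellent partition is replaced by an
explicit choice of delays and one telescoping sum, and the structure theory
used for negative times by an orthogonality relation. Neither the Pinsker
formula nor the natural extension is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{topological dynamical system} $(X,T)$ we mean a continuous map
$T$ of a compact metric space $(X,d)$ onto itself. Invertibility is assumed
only from Subsection~\ref{subsec:pairs} on.

Two points $x,y$ are \emph{asymptotic} if $d(T^nx,T^ny)\to0$ as
$n\to+\infty$, and the pair is \emph{proper} if $x\neq y$. The points
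asymptotic to $x$ form its \emph{stable class}. One calls $(x,y)$ a
\emph{Li-Yorke pair} if the lower limit of $d(T^nx,T^ny)$ is $0$ and the
upper limit is not.

Blanchard, Host and Ruette~\cite{BHR} proved that positive entropy forces
the existence of proper asymptotic pairs. More precisely, if $\mu$ is an
ergodic measure of positive entropy, $\mu$-almost every point belongs to
such a pair. If $T$ is invertible, the stable class of almost every $x$
contains uncountably many $y$ for which $(x,y)$ is a Li-Yorke pair for
$T^{-1}$, with a uniform lower bound on the upper limit. Furthermore, the
closure of the set of asymptotic pairs contains all entropy pairs. We prove
all these statements, with the same bounds.

The proof in~\cite{BHR} has two main ingredients. The first is an
\emph{excellent partition}, obtained as in the work of Rohlin and
Sina\u{\i}~\cite{RS,P}. One takes finer and finer partitions $\CQ_j$ and
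observes $\CQ_j$ only after a delay $k_j$. The delays are found
inductively, each by a limit argument involving all the previous ones, and
the errors are controlled by repeated use of the Pinsker formula. The second
ingredient is the conditional square of $\mu$ over the Pinsker factor. Its
ergodicity is deduced from Furstenberg's theory of isometric
extensions~\cite{F}, and its support is described by a theorem of
Glasner~\cite{G}. The later treatments known to us keep the first
ingredient: see Huang, Li and Ye~\cite{HLY} for asymptotic tuples, and
Huang, Xu and Yi~\cite{HXY} and Downarowicz and Wi\c{e}cek~\cite{DW} for
group actions.

We keep the delayed partitions but drop the induction. It is enough to take
for $k_j-k_{j-1}$ any length at which the blocks of $\CQ_j$ give its
entropy $h_j$ to within $2^{-j}$. By the chain rule, the $j$-th partition
then brings at most $h_j-h_{j-1}+2^{-j}$ of new information at each step.
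The first $J$ partitions together must bring at least $h_J$, so the
coarsest one keeps almost all its entropy, however many finer ones are
observed. Nothing more is required for the existence of asymptotic pairs,
and the computation is the same whether or not $T$ is invertible, and
whether or not the entropy is finite. For negative times we compute the
frequency of visits of a typical asymptotic pair to a rectangle directly,
by orthogonality, so the second ingredient is no longer needed.

Section~\ref{sec:back} fixes notation and contains our only entropy
inequality. In Section~\ref{sec:existence} we choose the delays and obtain
Propositions~1 to~4 of~\cite{BHR}. Sections~\ref{sec:negative}
and~\ref{sec:uncountable}, on negative times and on the size of stable
classes, give Propositions~5 and~6 of that article.

A word on what is assumed. The statements about a given measure use only the
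elementary properties of entropy, conditional measures, martingale
convergence and the mean ergodic theorem. As in~\cite{BHR}, two variational
principles serve to translate them into topological statements; both are
recalled below. The proof thus remains an ergodic one, and we do not provide
the purely topological argument asked for in~\cite{BHR}.

\section{Background}\label{sec:back}

Let $\CB$ be the Borel $\sigma$-algebra of $X$, and let $\mu$ be a
$T$-invariant probability measure on it. Partitions are finite and Borel,
and are identified with the $\sigma$-algebras they generate.

\subsection{Conditional measures}

For the following facts see~\cite[Chapter~5]{EW}. Given a
sub-$\sigma$-algebra $\CG$ of $\CB$, there is a $\CG$-measurable family of
probability measures $\mu^\CG_x$ on $X$ such that
$\E(f\mid\CG)(x)=\int f\,d\mu^\CG_x$ almost everywhere, for every bounded
Borel function $f$. If $\CG$ is generated by countably many partitions,
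then for almost every $x$ the measure $\mu_x^\CG$ is carried by the
\emph{atom} of $x$, the set of points that none of these partitions
separates from $x$. The Martingale Theorem states that
$\E(f\mid\CG_n)\to\E(f\mid\CG)$ in $L^2(\mu)$ when $\CG_n$ increases or
decreases to $\CG$.

\subsection{Entropy}

For a partition $\CP$ and an interval $I$ of integers put
$\CP^I=\bigvee_{n\in I}T^{-n}\CP$, and abbreviate $\CP^{(k,\infty)}$ to
$\CP^{>k}$. The entropy of $\CP$ is
$$
h(\CP)=\lim_{L\to\infty}\frac1L H(\CP^{[0,L)})
=\inf_{L\geq1}\frac1L H(\CP^{[0,L)})=H(\CP\mid\CP^{>0})\ .
$$
It is finite, monotone and subadditive in $\CP$, and
$h(T^{-1}\CP)=h(\CP)$. Its supremum over $\CP$ is $h_\mu(X,T)$. For a
Borel set $C$ we write $h(C)$ for the entropy of $(C,X\setminus C)$. By
subadditivity, $h_\mu(X,T)>0$ if and only if $h(C)>0$ for some $C$.

We use freely the chain rule for conditional entropy, its monotonicity and
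subadditivity, its invariance under $T^{-1}$, and its continuity along
increasing sequences of conditioning $\sigma$-algebras. None of this
requires $T$ to be invertible; see~\cite[Chapter~4]{W}.

The next Lemma may be viewed as a finite-time form of the easy half of the
Pinsker formula.

\begin{lemma}\label{lemma:step}
For all partitions $\CP,\CQ$ and all integers $k\geq L\geq1$,
$$
H(T^{-k}\CQ\mid\CQ^{>k}\vee\CP^{>k-L})\leq
\frac1L H(\CQ^{[0,L)})-h(\CP)+H(\CP\mid\CQ)\ .
$$
\end{lemma}

\begin{proof}
Put $I=[0,L)$. By the chain rule,
$$
H(\CQ^I\mid\CP^I)=\sum_{n=0}^{L-1}H(T^{-n}\CQ\mid\CQ^{(n,L)}\vee\CP^I)\ .
$$
Apply $T^{-(k-n)}$ to the term of index $n$. The conditioned partition
becomes $T^{-k}\CQ$, and the conditioning one becomes coarser than
$\CQ^{>k}\vee\CP^{>k-L}$. So each of the $L$ terms is at least the left-hand
side of the desired inequality. On the other hand,
\begin{align*}
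H(\CQ^I\mid\CP^I)&=H(\CQ^I)-H(\CP^I)+H(\CP^I\mid\CQ^I)\\
&\leq H(\CQ^I)-L\,h(\CP)+L\,H(\CP\mid\CQ)\ .\qedhere
\end{align*}
\end{proof}

\section{Existence of asymptotic pairs}\label{sec:existence}

\subsection{Choice of the delays}\label{subsec:delays}

Take partitions $\CQ_1\prec\CQ_2\prec\cdots$ such that $\diam\CQ_j$, the
largest diameter of an element of $\CQ_j$, tends to $0$. They generate
$\CB$. Put $h_j=h(\CQ_j)$, and for each $j$ choose $L_j\geq1$ with
\begin{equation}\label{eq:length}
\frac1{L_j}H(\CQ_j^{[0,L_j)})\leq h_j+2^{-j}\ .
\end{equation}
Define
$$
k_j=L_1+\dots+L_j\ ,\qquad
\CF_n=\bigvee_{j\geq1}\CQ_j^{>k_j+n}\quad(n\geq0)\ ,\qquad
\CT=\bigcap_{n\geq0}\CF_n\ .
$$
Then $\CF_{n+1}=T^{-1}\CF_n\subset\CF_n$, so $T^{-1}\CT\subset\CT$. This
notation is kept to the end of the article.

Part~$\imath$) of the next Lemma is the observation of~\cite{BHR} that links
delayed partitions to asymptotic pairs. Part~$\imath\imath$) is what Rohlin
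and Sina\u{\i} obtain for their inductively chosen delays. The point is that
\eqref{eq:length} suffices.

\begin{lemma}\label{lemma:tail}
$\imath$) Any two points in the same atom of $\CF_n$ are asymptotic.

$\imath\imath$) Every $\CT$-measurable partition $\CP$ has entropy $0$.
\end{lemma}

\begin{proof}
$\imath$) Such points satisfy $d(T^mx,T^my)\leq\diam\CQ_j$ for all
$m>k_j+n$.

$\imath\imath$) Fix $i\geq1$. For $J>i$ put
$$
\CR_J=\bigvee_{j=i}^JT^{-k_j}\CQ_j\quad\text{and}\quad
\CG_J=\CR_J^{>0}=\bigvee_{j=i}^J\CQ_j^{>k_j}\ .
$$
Let $i<j\leq J$. As $k_{j-1}=k_j-L_j$, the $\sigma$-algebra $\CG_J$
contains $\CQ_j^{>k_j}\vee\CQ_{j-1}^{>k_j-L_j}$. Since
$H(\CQ_{j-1}\mid\CQ_j)=0$, Lemma~\ref{lemma:step} and~\eqref{eq:length} give
$$
H(T^{-k_j}\CQ_j\mid\CG_J)\leq h_j-h_{j-1}+2^{-j}\ .
$$
These bounds telescope:
$$
h_J\leq h(\CR_J)=H(\CR_J\mid\CG_J)
\leq H(T^{-k_i}\CQ_i\mid\CG_J)+h_J-h_i+2^{-i}\ .
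$$
Cancel $h_J$ and let $J\to\infty$. With
$\CG=\bigvee_{j\geq i}\CQ_j^{>k_j}$ we obtain
\begin{equation}\label{eq:lower}
H(T^{-k_i}\CQ_i\mid\CG)\geq h_i-2^{-i}\ .
\end{equation}

Now $\CF_{k_i}\subset\CG$, because $\CQ_j\prec\CQ_i$ for $j<i$. Hence
$\CP^{>0}\subset\CT\subset\CG$, and $\CG$ contains
$\CQ_i^{>k_i}\vee\CP^{>k_i-L_i}$. Lemma~\ref{lemma:step}
and~\eqref{eq:length} apply once more:
$$
H(T^{-k_i}\CQ_i\mid\CG)\leq h_i+2^{-i}-h(\CP)+H(\CP\mid\CQ_i)\ .
$$
Comparison with~\eqref{eq:lower} yields
$h(\CP)\leq2^{1-i}+H(\CP\mid\CQ_i)$, and this tends to $0$ as $i\to\infty$.
\end{proof}

\begin{remark}
The bare existence of a proper asymptotic pair is already contained
in~\eqref{eq:lower}. If $h_\mu(X,T)>0$, then $h_i>2^{-i}$ for large $i$. So
the measures $\mu_x^\CG$ are not almost all Dirac masses, and some atom of
$\CG$ contains two points. They are asymptotic, as in $\imath$).
\end{remark}

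\subsection{Almost every point}

\begin{definition}
Two disjoint Borel sets $A,B$ are \emph{inseparable} (for $\mu$) if $h(C)>0$
for every Borel set $C$ with $A\subset C\subset X\setminus B$.
\end{definition}

The passage from $\CT$ to $\CF_n$ in the next proof follows
\cite[Corollary~2]{BHR}; see also \cite[Lemma~3.1]{HLY}.

\begin{lemma}\label{lemma:inseparable}
If $A$ and $B$ are inseparable, then $\int_A\E(\one_B\mid\CT)\,d\mu>0$, and
there is a Borel set $D\subset A$ of positive measure, each point of which
is asymptotic to a point of $B$.
\end{lemma}

\begin{proof}
Put $b=\E(\one_B\mid\CT)$ and $Z=\{b=0\}\in\CT$. Then
$\mu(B\cap Z)=\int_Zb\,d\mu=0$. If $\int_Ab\,d\mu=0$, then also
$\mu(A\setminus Z)=0$, and $C=(Z\cup A)\setminus B$ differs from $Z$ by a
null set. Thus $h(C)=0$ by Lemma~\ref{lemma:tail}~$\imath\imath$), although
$A\subset C\subset X\setminus B$. This contradiction proves the first
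assertion.

By the Martingale Theorem, $\int_A\E(\one_B\mid\CF_n)\,d\mu>0$ for some $n$.
So $\mu_x^{\CF_n}(B)>0$ for a set of $x\in A$ of positive measure. For
almost every such $x$, the atom of $\CF_n$ containing $x$ therefore meets
$B$, and Lemma~\ref{lemma:tail}~$\imath$) applies.
\end{proof}

To pass from measures to topology we need the following
(see~\cite[Chapter~8]{W}).

\begin{VP}
The topological entropy $h(X,T)$ is the supremum of $h_\mu(X,T)$ over the
ergodic measures $\mu$.
\end{VP}

\begin{proposition}\label{prop:existence}
Let $(X,T)$ be a topological dynamical system, invertible or not. If $\mu$
is ergodic and $h_\mu(X,T)>0$, then $\mu$-almost every point belongs to a
proper asymptotic pair. In particular, such pairs exist whenever
$h(X,T)>0$.
\end{proposition}

\begin{proof}
Choose $A$ with $h(A)>0$. Then $A$ and $X\setminus A$ are inseparable; let
$D$ be given by Lemma~\ref{lemma:inseparable}. By ergodicity, for almost
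every $x$ there is $n\geq0$ with $T^nx\in D$. Take $z\neq T^nx$ asymptotic
to $T^nx$ and, since $T$ is onto, $y$ with $T^ny=z$. Then $(x,y)$ is a
proper asymptotic pair. The last assertion follows from the Variational
Principle.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $\pi\colon(X,T)\to(Y,S)$ be a topological factor map such that
$\pi(x)=\pi(y)$ whenever $x$ and $y$ are asymptotic. Then $h(Y,S)=0$.
\end{proposition}

\begin{proof}
Otherwise some Borel set $C\subset Y$ has positive entropy for some
invariant measure on $Y$. This measure is the image of an invariant measure
$\mu$ on $X$ (average any lift along $T$ and take a weak limit point). The
sets $\pi^{-1}C$ and $X\setminus\pi^{-1}C$ are inseparable for $\mu$, so
Lemma~\ref{lemma:inseparable} gives two asymptotic points with different
images.
\end{proof}

\subsection{Application to entropy pairs}\label{subsec:pairs}

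From now on $T$ is a homeomorphism, and $\Delta$ is the diagonal of
$X\times X$. Let $u\neq v$. Then $(u,v)$ is an \emph{entropy
pair}~\cite{Bl} if the open cover $(X\setminus A,X\setminus B)$ has positive
topological entropy for all disjoint closed neighbourhoods $A$ of $u$ and
$B$ of $v$. It is an \emph{entropy pair for $\mu$}~\cite{BHM} if all such
$A$ and $B$ are inseparable for $\mu$. These pairs form the sets $E(X,T)$
and $E_\mu(X,T)$ respectively. The two notions are related by the following
result of~\cite{BHM,BGH}, which is used in the same way in~\cite{BHR}.

\begin{EP}
The union of the sets $E_\mu(X,T)$, for $\mu$ ergodic, is a dense subset of
$E(X,T)$.
\end{EP}

\begin{proposition}\label{prop:pairs}
Every point of $E_\mu(X,T)$, and every point of $E(X,T)$, is a limit of
asymptotic pairs.
\end{proposition}

\begin{proof}
If $(u,v)\in E_\mu(X,T)$, Lemma~\ref{lemma:inseparable} gives an asymptotic
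pair in $A\times B$ for arbitrarily small neighbourhoods $A$ of $u$ and $B$
of $v$. The statement just recalled extends this to $E(X,T)$.
\end{proof}

\begin{remark}
Huang, Li and Ye~\cite{HLY} showed that the approximating pairs can be taken
to be entropy pairs themselves. This also follows from our construction.
Cover the complement of $E_\mu(X,T)\cup\Delta$ by countably many rectangles
$C_j\times(X\setminus C_j)$ with $h(C_j)=0$, and choose $\CQ_j$ finer than
$\CC_j=(C_j,X\setminus C_j)$. As $h(\CC_j)=0$, one has
$\CC_j\subset\CC_j^{>0}=\CC_j^{>1}=\cdots$ modulo null sets, so
$C_j\in\CF_n$ modulo null sets for all $n$. Hence
$\mu_x^{\CF_n}(C_j)=\one_{C_j}(x)$ almost everywhere, and the pairs found in
Lemma~\ref{lemma:inseparable} can be chosen outside all these rectangles.
\end{remark}

\section{Li-Yorke pairs in negative times}\label{sec:negative}

\subsection{Conditional squares}

The \emph{conditional square} of $\mu$ over a $\sigma$-algebra $\CG$ is the
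measure $\mu\times_\CG\mu$ given on Borel sets $K\subset X\times X$ by
\begin{equation}\label{eq:square}
\mu\times_\CG\mu\,(K)=\int\mu_x^\CG\otimes\mu_x^\CG(K)\,d\mu(x)
=\int\mu_x^\CG\{y;\,(x,y)\in K\}\,d\mu(x)\ .
\end{equation}
The two expressions define the same measure, because the integrals they
give to a bounded function $\varphi(x)\psi(y)$ are
\begin{equation}\label{eq:product}
\int\E(\varphi\mid\CG)\,\E(\psi\mid\CG)\,d\mu
=\int\varphi\,\E(\psi\mid\CG)\,d\mu\ .
\end{equation}
Both marginals are $\mu$. If $f$ is bounded and $\CG$-measurable, then
$(f(x)-f(y))^2$ has integral $0$ by~\eqref{eq:product}, so $f(x)=f(y)$
almost everywhere.

Following~\cite{BHR}, we consider the two measures
$$
\nu=\mu\times_{\CF_0}\mu\quad\text{and}\quad\lambda=\mu\times_\CT\mu\ .
$$
By~\eqref{eq:square} and Lemma~\ref{lemma:tail}~$\imath$), $\nu$-almost every
pair is asymptotic. By Lemma~\ref{lemma:inseparable},
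$\lambda(A\times B)>0$ whenever $A$ and $B$ are inseparable.

\subsection{Backward orbits}

Since $T$ is invertible, $T\CT=\CT$, and we can put $\CF_n=T^{-n}\CF_0$ for
all $n\in\Z$. As $m\to+\infty$, $\CF_m$ decreases to $\CT$, while $\CF_{-m}$
increases to $\CB$ because it contains $\CQ_j$ as soon as $m>k_j$.

The next proof adapts the classical approximation by martingale differences
which shows that $K$-systems are mixing. A related averaging argument, for
the conditional square of a relatively mixing extension, is used by
Liu~\cite{L}. Here the averages are taken under $\nu$, which need not be
invariant.

\begin{lemma}\label{lemma:average}
If $\mu$ is ergodic, then for all Borel sets $A$ and $B$
$$
\frac1N\sum_{n=0}^{N-1}\one_A(T^{-n}x)\,\one_B(T^{-n}y)
\longrightarrow\lambda(A\times B)\quad\text{in }L^2(\nu)\ .
$$
\end{lemma}

\begin{proof}
For a bounded Borel function $f$ on $X$ write
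$$
M_Nf(x,y)=\frac1N\sum_{n=0}^{N-1}\one_A(T^{-n}x)\,f(T^{-n}y)\ ;
$$
clearly $\|M_Nf\|_{L^2(\nu)}\leq\|f\|_{L^2(\mu)}$. Let
$b=\E(\one_B\mid\CT)$. Each $b\circ T^{-n}$ is $\CF_0$-measurable, so
$b(T^{-n}y)=b(T^{-n}x)$ for $\nu$-almost all $(x,y)$. Thus $M_Nb$ is an
ergodic average of $\one_Ab$ at the point $x$, and it converges in
$L^2(\nu)$ to $\int_Ab\,d\mu=\lambda(A\times B)$.

It remains to show that $M_N(\one_B-b)\to0$. By the Martingale Theorem,
$\one_B-b$ is the limit in $L^2(\mu)$, as $m\to\infty$, of
$$
g=\E(\one_B\mid\CF_{-m})-\E(\one_B\mid\CF_m)\ ,
$$
so it suffices to show that $M_Ng\to0$ for fixed $m\geq1$. Let $n\geq0$ and
$p\geq n+2m$. Then $\CF_0\subset\CF_{-m-n}\subset\CF_{m-p}$. The function
$g\circ T^{-n}$ is $\CF_{-m-n}$-measurable, and
$\E(g\circ T^{-p}\mid\CF_{m-p})=\E(g\mid\CF_m)\circ T^{-p}=0$. Hence
$$
\E\bigl((g\circ T^{-n})(g\circ T^{-p})\mid\CF_0\bigr)=0\ .
$$
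By~\eqref{eq:product}, the terms of indices $n$ and $p$ in $M_Ng$ are
orthogonal in $L^2(\nu)$. As $|g|\leq1$, it follows that
$\|M_Ng\|^2_{L^2(\nu)}\leq4m/N$.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $\mu$ be an ergodic measure of positive entropy, and put
$\delta=\max\{d(u,v);\,(u,v)\in\supp(\lambda)\}$. Then $\delta>0$, and
$\delta\geq d(u,v)$ for every $(u,v)\in E_\mu(X,T)$. Moreover, $\nu$-almost
every pair $(x,y)$ satisfies
\begin{equation}\label{eq:LY}
\begin{gathered}
\lim_{n\to+\infty}d(T^nx,T^ny)=0\ ,\\
\liminf_{n\to+\infty}d(T^{-n}x,T^{-n}y)=0\ ,\qquad
\limsup_{n\to+\infty}d(T^{-n}x,T^{-n}y)\geq\delta\ .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Recall that $\lambda(A\times B)>0$ for inseparable sets. This gives
$E_\mu(X,T)\subset\supp(\lambda)$. Applied to a set of positive entropy and
its complement, it also shows that $\lambda$ is not carried by $\Delta$, so
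$\delta>0$. In addition, $\supp(\lambda)$ contains $(z,z)$ for every
$z\in\supp(\mu)$, since
$\lambda(U\times U)=\int\E(\one_U\mid\CT)^2\,d\mu\geq\mu(U)^2$ for every
open set $U$.

The first relation in~\eqref{eq:LY} has already been noted. Let $U,V$ belong
to a countable base of $X$, with $\lambda(U\times V)>0$. On the set of pairs
whose backward orbit visits $U\times V$ only finitely often, the averages of
Lemma~\ref{lemma:average} tend to $0$ pointwise, so this set is $\nu$-null.
Therefore the backward orbit of $\nu$-almost every pair accumulates at every
point of $\supp(\lambda)$. Among these points are a diagonal pair and a pair
at distance $\delta$, which gives the other two relations.
\end{proof}

\section{Stable classes are uncountable}\label{sec:uncountable}

\begin{proposition}\label{prop:uncountable}
Let $(X,T)$ be an invertible topological dynamical system.

$\imath$) Let $\mu$ and $\delta$ be as in Proposition~\ref{prop:negative}.
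For $\mu$-almost every $x$ there are uncountably many $y$ such that
\eqref{eq:LY} holds.

$\imath\imath$) Suppose that $h(X,T)>0$. There is $\delta>0$ such that, for
each $x$ in an uncountable set, \eqref{eq:LY} holds for uncountably many
$y$. Every positive $\delta<\sup\{d(u,v);\,(u,v)\in E(X,T)\}$ has this
property.
\end{proposition}

\begin{proof}
$\imath$) The Borel set $K$ of pairs satisfying~\eqref{eq:LY} is disjoint
from $\Delta$, and $\nu(K)=1$. Write $\mu_x=\mu_x^{\CF_0}$. The two
expressions in~\eqref{eq:square} show that, for almost every $x$,
$$
\mu_x\otimes\mu_x(\Delta)=0\quad\text{and}\quad
\mu_x\{y;\,(x,y)\in K\}=1\ .
$$
By the first equality $\mu_x$ gives no mass to points, so the set in the
second one is uncountable.

$\imath\imath$) In the situation of $\imath$), the measure
$\mu=\int\mu_x\,d\mu(x)$ gives no mass to points either, so every set of
full measure is uncountable. The first assertion now follows from the
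Variational Principle. If $\delta$ is smaller than the stated supremum, the
Variational Principle for entropy pairs provides an ergodic measure $\mu$
and a pair $(u,v)\in E_\mu(X,T)$ with $d(u,v)>\delta$. This measure has
positive entropy, and its constant in Proposition~\ref{prop:negative}
exceeds $\delta$. We conclude by $\imath$).
\end{proof}

\end{document}
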